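\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pone}{\#\mathrm P_1}
\newcommand{\Lat}{\mathcal L}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}[1]{\mathbf 1(#1)}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}

\begin{document}

\title{Finite lattices and unary counting.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Valiant's class $\Pone$ contains many classical enumeration problems, but the sequences known to be complete for it have been manufactured from Turing machines. Using congruences modulo primes we show that the number of lattices on $n$ labelled elements is $\Pone$-complete, so that it can be computed in time polynomial in $n$ only if every sequence in the class can.
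\end{abstract}

\maketitle

\section{Introduction}

Let $L(n)$ be the number of partial orders on $[n]=\{1,\ldots,n\}$ in which any two elements have a join and a meet, that is, the number of labelled lattices with $n$ elements. The sequence begins $1,2,6,36,380,6390,157962$. Its logarithm has order $n^{3/2}$ by the work of Klotz and Lucht \cite{KL} and Kleitman and Winston \cite{KW}. Exact values have been found only by generating lattices by computer, and the tables stop at about twenty elements \cite{HR}, \cite{GT}, \cite{O}. For distributive lattices a transfer matrix has recently gone much further \cite{H}, and one may ask whether the general problem has an efficient solution which has been overlooked.

Wilf \cite{W} proposed that a formula for an integer sequence should be judged by the time needed to evaluate it, and the usual standard is now time polynomial in $n$ (see the survey \cite{P}). The way to show that a sequence is unlikely to meet this standard is to prove it complete for the class $\Pone$ of counting problems with unary input, introduced by Valiant \cite{V}. The difficulty is that an instance consists of the number $n$ and nothing else, so that there is no room in it for a gadget.

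Complete problems do exist. Valiant gave the first, Bertoni and Goldwurm \cite{BG} found some among the census functions of formal languages, and there are now several which count the models of a fixed sentence \cite{BVGS}, \cite{KKKWW}, \cite{Ku}. In these examples the objects to be counted are designed so as to describe computations. Whether a classical sequence can be complete is an old question. It has been asked in particular of self-avoiding walks \cite{We}, \cite{GOR}, and we know of no published example.

In this paper we prove that $L$ is $\Pone$-complete. The starting point is that, modulo a prime $r$, one need only count the lattices which are fixed by a group of order a power of $r$. For a product of disjoint $r$-cycles these are obtained from a smaller lattice $K$ by inserting antichains into its intervals. Letting $r$ vary, we recover the distribution of the number of comparable pairs in $K$. The argument can then be repeated, for the effect of an inserted antichain on a statistic whose distribution is known reveals a new statistic. After a bounded number of rounds we can count the lattices which obey any given system of local rules, and such rules can describe a computation.

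The result concerns labelled lattices, and the method uses both words. It does not apply to lattices up to isomorphism, or to arbitrary partial orders, for reasons explained at the end of the paper.

Section \ref{background} states the main theorem and reduces it to a statement about coloured posets. Section \ref{pairs} establishes the basic congruence and treats the number of comparable pairs, where the argument is simplest. Section \ref{weights} gives the general inductive step, and the final section uses it to count coloured posets.

\section{Unary counting and coloured posets.}
\label{background}

We begin by fixing terminology. All posets are finite, and a poset is \textit{connected} if it is nonempty and its comparability graph is connected. For a poset $X$ we write $X^\op$ for the opposite poset, and $\hat X$ for the result of adjoining a new least element $0$ and a new greatest element $1$. We call $X$ a \textit{prelattice} if $\hat X$ is a lattice. This happens exactly when any two elements of $X$ which have a common upper bound have a least one. We write $\Lat_n$ for the set of lattices on $[n]$, and $\ind{\cdot}$ for the indicator of a statement.

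\begin{definition}
A function $F\colon\N\to\N$ lies in $\Pone$ if there is a polynomial $\ell$ and a deterministic polynomial time Turing machine such that $F(n)$ is the number of binary words $y$ of length $\ell(n)$ for which the machine accepts $(1^n,y)$.

We say that numbers depending on $n$ are \textit{computable from $L$} if they can be computed in time polynomial in $n$, given an oracle which returns $L(N)$ on input $1^N$.
\end{definition}

Clearly $L\in\Pone$, since a relation on $[n]$ is a word of length $n^2$ and the lattice axioms are easily checked. Our main result is the following.

\begin{theorem}
\label{main}
Every function in $\Pone$ is computable from $L$. Thus $L$ is $\Pone$-complete under polynomial time Turing reductions.
\end{theorem}

\begin{cor}
\label{equiv}
The following are equivalent.
\begin{enumerate}
\item $L(n)$ can be computed in time polynomial in $n$.
\item The same holds for the number of semilattices on $[n]$.
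\item The same holds for the residues of $L(n)$ modulo the primes less than $n$.
\item The same holds for every function in $\Pone$.
\end{enumerate}
If they are true, then $\mathrm E=\mathrm{NE}$, $\mathrm P=\mathrm{BPP}$ and $\mathrm{PH}\subseteq\oplus\mathrm P$.
\end{cor}
\begin{proof}
Adjoining $n+1$ as a greatest element shows that there are $L(n+1)/(n+1)$ meet-semilattices on $[n]$, so (1) and (2) are equivalent. That (3) implies (1) is part of Proposition \ref{firststat} below, and the converse is trivial. Theorem \ref{main} gives the equivalence of (1) and (4). For the stated consequences of (4) see \cite{GOR}.
\end{proof}

We will deduce Theorem \ref{main} from a statement which does not mention machines.

\begin{definition}
Let $C$ be a finite set of colours. A \textit{rule} is a finite set $R$ of triples $(c,\mu,\nu)$, where $c\in C$ and $\mu,\nu$ are finite multisets of colours. A $C$-coloured poset $X$ \textit{obeys} $R$ if, for each $x\in X$, the colour of $x$, the multiset of colours of the elements $y<x$, and the multiset of colours of the elements $y>x$ form a triple in $R$. The \textit{census} of $X$ is the vector $\mathbf n=(n_c)\in\N^C$, where $n_c$ is the number of elements of colour $c$. Set
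\[
Z_R(\mathbf n)=\sum_X\frac{1}{|\Aut X|},
\]
where $X$ runs over the isomorphism classes of connected coloured prelattices which obey $R$ and have census $\mathbf n$. (Isomorphisms preserve colours.)
\end{definition}

The next theorem is proved in Section \ref{rules}.

\begin{theorem}
\label{core}
For each fixed rule $R$, the numbers $Z_R(\mathbf n)$ with $\sum_c n_c\leq n$ are computable from $L$.
\end{theorem}

To apply it we need a rule which produces a grid. Let $\Omega$ be a finite set of symbols and let $W\subseteq\Omega^3$. A \textit{$W$-torus} is a nonempty finite set $V$ with two commuting permutations $\sigma,\tau$ which generate a transitive group, and with maps $\pi\colon V\to(\Z/3)^2$ and $\omega\colon V\to\Omega$, such that for all $v\in V$
\[
\pi(\sigma v)=\pi(v)+(1,0),\quad \pi(\tau v)=\pi(v)+(0,1),\quad (\omega(v),\omega(\sigma v),\omega(\tau v))\in W.
\]
Its \textit{cells} are the sets $\{v\}$, $\{v,\sigma v\}$, $\{v,\tau v\}$ and $\{v,\sigma v,\tau v,\sigma\tau v\}$, and we call $v$ the \textit{corner} of each of them. Ordered by inclusion they form a poset $X(V)$ with $4|V|$ elements. Let $P$ be the poset of cells of $(\Z/3)^2$ itself. We colour each cell of $V$ by its image in $P$ under $\pi$, and we add the symbol $\omega(v)$ to the colour of $\{v\}$.

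\begin{lemma}
\label{tori}
There is a rule $R$ such that $V\mapsto X(V)$ is a bijection from the isomorphism classes of $W$-tori to those of connected coloured prelattices obeying $R$. Moreover $\Aut V\cong\Aut X(V)$.
\end{lemma}
\begin{proof}
Every colour lies over some $p\in P$. If $c$ lies over $p$, we put $(c,\mu,\nu)$ in $R$ when:
\begin{itemize}
\item $\mu$ consists of one colour over each $p'<p$, and $\nu$ of one colour over each $p'>p$;
\item if $p$ is the square with corner $(i,j)$, then the symbols which $\mu$ assigns to $(i,j)$, $(i+1,j)$ and $(i,j+1)$ form a triple in $W$.
\end{itemize}
Each $X(V)$ is connected and obeys $R$. Suppose now that $X$ is any coloured poset obeying $R$, and write $\pi\colon X\to P$ for the projection. It preserves the order, and it maps the elements below $x$ bijectively to those below $\pi(x)$, and likewise for the elements above $x$. The first of these bijections is an isomorphism of posets. Indeed if $y,y'\leq x$ and $\pi(y)\leq\pi(y')$, then the element below $y'$ which lies over $\pi(y)$ is also below $x$, and so equals $y$.

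We check that $X$ is a prelattice. The poset of vertices and edges of a triangle is a prelattice, and hence so is $P$, which is the product of two copies of it. Suppose that $x,y\leq z$ in $X$, and let $z'\leq z$ be the element over $\pi(x)\vee\pi(y)$. Then $x,y\leq z'$. As $z'$ is the only element above $x$ lying over $\pi(x)\vee\pi(y)$, it does not depend on $z$, and so it is the join of $x$ and $y$.

Now let $V$ be the set of elements of $X$ lying over vertices of $P$. If $v$ lies over $(i,j)$, there is a unique element above $v$ lying over the edge from $(i,j)$ to $(i+1,j)$, and we let $\sigma v$ be the other element below it. This construction can be reversed, so $\sigma$ is a permutation of $V$. We define $\tau$ in the same way. The element above $v$ which lies over the square with corner $(i,j)$ has both $\sigma\tau v$ and $\tau\sigma v$ below it. They lie over the same vertex, so they are equal. An element of $X$ is determined by its image $p$ together with the element below it which lies over the corner of $p$, and it follows that $X\cong X(V)$. If $X$ is connected then $V$ is a $W$-torus. Since $V,\sigma,\tau,\pi$ and $\omega$ have been defined in terms of the coloured poset, isomorphisms correspond.
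\end{proof}

\noindent
\textit{Proof of Theorem} \ref{main}: Let $F\in\Pone$. We may assume that its machine has a single tape, that it starts in state $q_0$ on the first letter of the word $\triangleright\,\mathsf u^n y$, that it never moves to the left of $\triangleright$, and that it halts within $T(n)$ steps for a polynomial $T$. After it halts the configuration does not change. Let $\Gamma$ be the set of possible contents of a square of tape, that is, a letter with or without a state. There is a map $\delta\colon\Gamma^3\to\Gamma$ giving the next content of a square in terms of its present content and those of its two neighbours. Choose the least multiple $m$ of $3$ with $m>n+\ell(n)+T(n)+2$. The computation is unaffected if the tape is made into a cycle of length $m$.

Let $\Omega=\Gamma^3\times\{0,1\}^2$, and write a symbol as $s=(\lambda,\gamma,\rho,\xi,\eta)$. Let $W$ consist of the triples $(s,s',s'')$ satisfying the following conditions, none of which depends on $n$.
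\begin{enumerate}
\item $\rho=\gamma'$, $\lambda'=\gamma$, $\eta'=\eta$ and $\xi''=\xi$.
\item If $\eta''=0$ then $\gamma''=\delta(\lambda,\gamma,\rho)$. If $\eta''=1$ then $\gamma$ contains no state other than the accepting halting state.
\item If $\eta=\xi=1$ then $\gamma=(q_0,\triangleright)$. If $\eta=1$ and $\xi=0$ then $\gamma$ is $\mathsf u$, a bit or a blank. If $\eta=1$ and $\xi=\xi'=0$ then $\gamma'$ is not of an earlier kind than $\gamma$ in this list of three kinds.
\end{enumerate}
Consider the $W$-tori with the following properties. There are $m^2$ points, of which $m$ have $\xi=1$ and $m$ have $\eta=1$. Exactly one point $o$ has $\xi=\eta=1$, and $\pi(o)=(0,0)$. Among the points with $\eta=1$, exactly $n$ have $\gamma=\mathsf u$, and for exactly $\ell(n)$ the letter $\gamma$ is a bit. All these are conditions on the census of $X(V)$.

In such a torus the set $\{\eta=1\}$ is a union of $\sigma$-orbits and $\{\xi=1\}$ is a union of $\tau$-orbits. By transitivity and commutativity every $\sigma$-orbit meets every $\tau$-orbit. As the two sets meet only in $o$, each is a single orbit, of size $m$. Hence $(i,j)\mapsto\sigma^i\tau^jo$ is a surjection $(\Z/m)^2\to V$, and it is a bijection because $|V|=m^2$. In these coordinates $\pi$ is reduction modulo $3$, and $\xi$ and $\eta$ are the indicators of $i=0$ and of $j=0$. By (3), the letters $\gamma$ in row $0$ spell the initial configuration for some word $y$ of length $\ell(n)$. By (1) and (2), for $0\leq j<m$ row $j$ spells the configuration after $j$ steps, and the last of these is accepting. Conversely each accepted word gives exactly one such torus up to isomorphism. An automorphism must fix $o$ and so is trivial.

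By Lemma \ref{tori}, therefore, $F(n)$ is the sum of $Z_R(\mathbf n)$ over an explicit set of vectors with $\sum_cn_c=4m^2$. There are only polynomially many of these, so Theorem \ref{core} completes the proof. \qed

\medskip

We close this section by comparing our argument with earlier ones. The simulation of a machine by a grid is standard, and we claim no novelty for it. Simulations for $\Pone$ are found in \cite{V}, \cite{BVGS}, \cite{KKKWW} and \cite{Ku}, and periodic tilings are used in this way in \cite{JV}. The difference is that here the oracle counts all lattices, so the rule has to be imposed by the reduction. The elementary tools with which we do this are also known. Congruences for the number of labelled structures go back to Borevich \cite{Bo} for partial orders, and to Blatter and Specker \cite{BS} in general. Cancellation under automorphisms of prime order is a basic device in modular counting (see for example \cite{FJ}), and the use of interpolation and Chinese remaindering in reductions is due to Valiant \cite{V0}, \cite{V}. The new ingredient is the iteration of Section \ref{weights}.

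\section{Comparable pairs}
\label{pairs}

In this section we show how $L$ determines the distribution of the number of comparable pairs. For a lattice $K$ let $I(K)$ be the set of pairs $(a,b)$ with $a<b$. We call these \textit{intervals}, and set $\iota(K)=|I(K)|$.

Let $\mathbf e=(e_1,\ldots,e_k)$ be a sequence of intervals $e_i=(a_i,b_i)$, not necessarily distinct, and let $Z_1,\ldots,Z_k$ be disjoint sets of $t$ new elements each. For $z\in Z_i$ put $z_-=a_i$ and $z_+=b_i$, and for $x\in K$ put $x_-=x_+=x$. We write $K[\mathbf e;t]$ for the set $K\sqcup Z_1\sqcup\cdots\sqcup Z_k$ with the relation
\[
x<y\quad\text{if and only if}\quad x\neq y\ \text{ and }\ x_+\leq y_-\ \text{ in }K.
\]
Thus $Z_i$ is an antichain inserted between $a_i$ and $b_i$.

\begin{lemma}
\label{insert}
$K[\mathbf e;t]$ is a lattice.
\end{lemma}
\begin{proof}
If $x<y<z$ then $x_+\leq y_-\leq y_+\leq z_-$. If also $x=z$, then $x_-=x_+=y_-=y_+$, which forces $x=y$. So the relation is a strict partial order. If $x$ and $y$ are incomparable and $z$ is above both, then $x_+\vee y_+\leq z_-\leq z$. Hence $x_+\vee y_+$ is the join of $x$ and $y$, and dually $x_-\wedge y_-$ is their meet.
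\end{proof}

\begin{prop}
\label{congruence}
Let $r$ be a prime, let $n\geq1$ and $k\geq0$, and let $\mathcal X$ be a class of lattices closed under isomorphism. Then
\[
|\mathcal X\cap\Lat_{n+kr}|\equiv\#\{(K,\mathbf e): K\in\Lat_n,\ \mathbf e\in I(K)^k,\ K[\mathbf e;r]\in\mathcal X\}\pmod r.
\]
\end{prop}
\begin{proof}
Write $[n+kr]=[n]\sqcup Z_1\sqcup\cdots\sqcup Z_k$ with $|Z_i|=r$. Let $G=(\Z/r)^k$ act on this set, the $i$-th factor permuting $Z_i$ cyclically and fixing all other points. Then $G$ acts on $\mathcal X\cap\Lat_{n+kr}$, and every orbit other than a fixed point has size divisible by $r$. It is therefore enough to show that $(K,\mathbf e)\mapsto K[\mathbf e;r]$ is a bijection onto the set of $G$-invariant lattices.

The map is injective, since $a_i$ and $b_i$ are the meet and join of $Z_i$. Now let $M$ be a $G$-invariant lattice. The set $[n]$ is the fixed set of a group of automorphisms of $M$, so it is a sublattice $K$. Each $Z_i$ is an orbit, and hence an antichain. Its meet $a_i$ and its join $b_i$ are fixed by $G$, so $(a_i,b_i)\in I(K)$. Suppose that $y\notin Z_i$ is above some element of $Z_i$. As the $i$-th factor of $G$ fixes $y$, it is above all of $Z_i$, and so $y\geq b_i$. The dual statement also holds. In particular, for $z\in Z_i$ and $z'\in Z_j$ with $i\neq j$, we have $z<z'$ if and only if $b_i\leq z'$, that is, if and only if $b_i\leq a_j$. Thus $M=K[\mathbf e;r]$.
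\end{proof}

Taking $\mathcal X$ to be the class of all lattices we obtain
\begin{equation}
\label{moments}
L(n+kr)\equiv\sum_{K\in\Lat_n}\iota(K)^k\pmod r.
\end{equation}
For example $\Lat_4$ consists of $24$ chains and $12$ Boolean lattices, so that $L(4+kr)\equiv24\cdot6^k+12\cdot5^k$. For $k=1$ and $r=7$ this agrees with the tabulated value $L(11)=987858368750$ in \cite{O}. The important point is that the right side of (\ref{moments}) does not depend on $r$. To exploit this we use two standard facts.

\begin{lemma}
\label{recover}
\begin{enumerate}
\item Given positive integers $b$ and $B$, there is a bound $B'=O(b+B)$ such that an integer in $[0,2^b]$ can be computed in polynomial time from its residues modulo the primes $r$ with $B<r\leq B'$.
\item Suppose that a finite multiset is drawn from a given list of $j$ integers. Then its multiplicities can be computed in polynomial time from its power sums of exponents $0,\ldots,j-1$. If $0$ is not in the list, one may use the exponents $1,\ldots,j$ instead.
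\end{enumerate}
\end{lemma}
\begin{proof}
The first part follows from Chebyshev's estimates and the Chinese remainder theorem. The second is the inversion of a Vandermonde matrix.
\end{proof}

\begin{prop}
\label{firststat}
The numbers $\#\{K\in\Lat_n:\iota(K)=v\}$, and hence also $L(n)$, can be computed in time polynomial in $n$ from an oracle for the residues of $L(N)$ modulo the primes $r<N$.
\end{prop}
\begin{proof}
We may assume that $n\geq2$, so that $1\leq\iota(K)\leq\binom n2$. Let $1\leq k\leq\binom n2$. The right side of (\ref{moments}) is at most $2^{n^2}n^{2k}$, and the oracle gives its residue modulo any prime $r$, since $r<n+kr$. So it can be computed by the first part of Lemma \ref{recover}, and the second part then gives the distribution of $\iota$.
\end{proof}

\begin{remark}
The theorem of Blatter and Specker \cite{BS} shows that $L(n)$ is ultimately periodic modulo each fixed integer. It is thus essential in Corollary \ref{equiv} that the prime is allowed to grow with $n$.
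\end{remark}

\section{The algebra of weights}
\label{weights}

We now repeat the argument of the previous section, starting with the distribution of some statistics in place of the total $L(n)$. The \textit{pattern} of a tuple $(x_1,\ldots,x_j)$ of elements of a lattice is the set of pairs $(i,i')$ such that $x_i\leq x_{i'}$.

\begin{definition}
A \textit{statistic} is a finite $\Q$-linear combination of functions of the form
\[
K\mapsto\#\{\mathbf x\in K^j:\mathbf x\text{ has a given pattern}\}.
\]
A \textit{weight} is a function $h(K,e)$ of a lattice $K$ and an interval $e=(a,b)\in I(K)$ which is a finite $\Q$-linear combination of functions of the form
\[
(K,e)\mapsto\#\{\mathbf x\in K^j:(a,b,\mathbf x)\text{ has a given pattern}\}.
\]
In both cases $j\geq0$ is arbitrary. A statistic or weight is \textit{integral} if the coefficients can be taken to be integers.
\end{definition}

Concatenating tuples shows that the weights form a $\Q$-algebra with identity, in which the integral weights are a subring. If $h$ is a weight then
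\[
(\Sigma h)(K)=\sum_{e\in I(K)}h(K,e)
\]
is a statistic, and for example $\Sigma1=\iota$. Every statistic or weight is bounded in absolute value by a polynomial in $|K|$. There is also an operation which takes statistics to weights.

\begin{lemma}
\label{derivative}
Let $f$ be a statistic. There is a unique weight $\partial f$ such that, for all $K$ and $\mathbf e\in I(K)^k$, the function $t\mapsto f(K[\mathbf e;t])$ on $\N$ is a polynomial of the form
\[
f(K)+t\sum_{i=1}^k\partial f(K,e_i)+O(t^2).
\]
If $f$ is integral then so is $\partial f$, and the polynomial has integer coefficients. Similarly, if $h$ is a weight and $e\in I(K)$, then $h(K[\mathbf e;t],e)$ is a polynomial in $t$ with constant term $h(K,e)$.
\end{lemma}
\begin{proof}
We may assume that $f$ counts the tuples with one pattern. Sort the tuples in $K[\mathbf e;t]$ into classes by recording the positions and values of the entries which lie in $K$, the positions of the entries which lie in each $Z_i$, and the equalities among the latter. The pattern is constant on a class and does not depend on $t$. If the tuples in a class use $s_i$ distinct elements of $Z_i$, the class has $\prod_it(t-1)\cdots(t-s_i+1)$ members.

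The classes with every $s_i=0$ contribute $f(K)$. Those with two or more nonzero $s_i$ contribute multiples of $t^2$. A class with just one nonzero $s_i$ has $(-1)^{s_i-1}(s_i-1)!\,t+O(t^2)$ members. Its pattern is determined by the recorded positions and equalities, together with the pattern of $(a_i,b_i,\mathbf x)$, where $\mathbf x$ lists the entries in $K$. So the total contribution of these classes to the coefficient of $t$ is the sum over $i$ of the values at $(K,e_i)$ of a fixed integral weight. Uniqueness is clear from the case $k=1$, and the last assertion follows from the same sorting.
\end{proof}

Note that $\partial$ is linear, by uniqueness.

\begin{definition}
A finite sequence $\mathbf f=(f_1,\ldots,f_l)$ of statistics is \textit{accessible} if the table of the nonzero numbers $\#\{K\in\Lat_n:\mathbf f(K)=\mathbf v\}$ is computable from $L$.
\end{definition}

This table has polynomial size, since the values of a statistic have bounded denominators. If $\mathbf f$ is accessible, then so is any finite sequence of linear combinations of its terms.

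\begin{prop}
\label{step}
Let $\mathbf f=(f_1,\ldots,f_l)$ be accessible, and set $S_j=\Sigma\bigl((\partial f_1)^j\bigr)$. Then $(\mathbf f,S_0,\ldots,S_m)$ is accessible for each fixed $m\geq0$.
\end{prop}
\begin{proof}
After rescaling we may assume that the $f_i$ are integral, and then so are the $S_j$. By induction on $m$ we may also assume that $S_0,\ldots,S_{m-1}$ are among the $f_i$, and it remains to show that $(\mathbf f,S_m)$ is accessible. Let $B=B(n)$ be a polynomial with positive integer values which bounds $|f_i(K)|$, $|\partial f_1(K,e)|$ and $|S_m(K)|$ for all $K\in\Lat_n$.

For an integer vector $\mathbf v\in[-B,B]^l$, and integers $k$ and $s$ with $0\leq k\leq2B$ and $|s|\leq2B^2$, let $A(\mathbf v,k,s)$ be the number of pairs $(K,\mathbf e)$ with $K\in\Lat_n$ and $\mathbf e\in I(K)^k$ such that
\begin{equation}
\label{exact}
\mathbf f(K)=\mathbf v,\qquad\sum_{i=1}^k\partial f_1(K,e_i)=s.
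\end{equation}
We first compute these numbers. Let $r>4B^2$ be a prime, and let $\mathcal X$ be the class of lattices $M$ such that
\[
\mathbf f(M)\equiv\mathbf v\pmod r,\qquad f_1(M)\equiv v_1+rs\pmod{r^2}.
\]
We claim that $M=K[\mathbf e;r]$ lies in $\mathcal X$ if and only if (\ref{exact}) holds. By Lemma \ref{derivative} the first congruence says that $\mathbf f(K)\equiv\mathbf v$ modulo $r$, which is an equality as $r>2B$. Given this, the second says that $\sum_i\partial f_1(K,e_i)\equiv s$ modulo $r$, which is an equality as $r>4B^2$. This proves the claim, and Proposition \ref{congruence} now gives
\[
A(\mathbf v,k,s)\equiv|\mathcal X\cap\Lat_{n+kr}|\pmod r.
\]
The right side can be read from the table for $\mathbf f$ on $\Lat_{n+kr}$. Since $A(\mathbf v,k,s)\leq2^{n^2}n^{2k}$, Lemma \ref{recover} shows that primes of polynomial size suffice to determine it. So the numbers $A(\mathbf v,k,s)$ are computable from $L$.

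Fix $\mathbf v$, and let $\mathcal K$ be the set of $K\in\Lat_n$ with $\mathbf f(K)=\mathbf v$. For $K\in\mathcal K$ consider the formal power series
\[
E_K(x)=\sum_{e\in I(K)}\exp\bigl(x\,\partial f_1(K,e)\bigr)=\sum_{j\geq0}S_j(K)\frac{x^j}{j!}.
\]
For $0\leq k\leq2B$ we have
\[
\sum_{K\in\mathcal K}E_K(x)^k=\sum_sA(\mathbf v,k,s)\exp(sx),
\]
so these series can be computed to any polynomial order. The polynomial $U(x)=\sum_{j<m}S_j(K)x^j/j!$ is determined by $\mathbf v$, and so is the same for all $K\in\mathcal K$. By the binomial theorem we can therefore compute, for each $k\leq2B$, the coefficient of $x^{mk}$ in $\sum_{K\in\mathcal K}(E_K(x)-U(x))^k$. This coefficient is
\[
\frac1{(m!)^k}\sum_{K\in\mathcal K}S_m(K)^k.
\]
All the rational numbers involved have polynomial length. As $S_m$ takes integer values in $[-B,B]$, the second part of Lemma \ref{recover} gives its distribution on $\mathcal K$, as required.
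\end{proof}

Let $\A$ be the smallest $\Q$-algebra of weights which contains $1$ and is closed under the map $h\mapsto\partial\Sigma h$.

\begin{theorem}
\label{access}
For any $h_1,\ldots,h_l\in\A$ the sequence $(\Sigma h_1,\ldots,\Sigma h_l)$ is accessible.
\end{theorem}
\begin{proof}
Put $\A_0=\Q$, and let $\A_{j+1}$ be the algebra with identity generated by the vector space $\partial\Sigma\A_j$. These algebras form an increasing chain with union $\A$. We prove the statement for $h_i\in\A_j$ by induction on $j$, the case $j=0$ being Proposition \ref{firststat}.

By polarization, $\A_{j+1}$ is spanned by the powers $(\partial f)^m$ with $f\in\Sigma\A_j$ and $m\geq0$. So finitely many elements of $\A_{j+1}$ are linear combinations of powers of $\partial f_1,\ldots,\partial f_{l'}$, for suitable $f_i\in\Sigma\A_j$. The sequence $(f_1,\ldots,f_{l'})$ is accessible by induction, and we apply Proposition \ref{step} to each $f_i$ in turn.
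\end{proof}

\section{Local rules}
\label{rules}

It remains to show that $\A$ is large enough to test whether a rule is obeyed. For an element $x$ of a poset, let $d(x)$ be the number of $y\leq x$ and let $u(x)$ be the number of $y\geq x$.

Let $e_0=(a,b)\in I(K)$ and write $K_t=K[e_0;t]$. The intervals of $K_t$ are those of $K$ together with, for each of the $t$ new elements $z$, the intervals $(x,z)$ for $x\leq a$ and $(z,y)$ for $y\geq b$. Hence the weight $w=\partial\Sigma1\in\A$ is given by
\[
w(K,(a,b))=d(a)+u(b).
\]
Fix an integer $D\geq2$, and say that $K$ is \textit{bounded by $D$} if $w(K,e)\leq D$ for all $e$. Since $w\geq2$, this holds if and only if $\Sigma h_0(K)=0$, where
\[
h_0=\prod_{i=2}^D(w-i)\in\A.
\]
For intervals $(a,b)$ and $(a',b')$ we write $(a,b)\sim(a',b')$ if $b\leq a'$ or $b'\leq a$. These two possibilities exclude each other.

\begin{lemma}
\label{adjacent}
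\begin{enumerate}
\item There is a weight $\beta\in\A$ such that, whenever $K$ is bounded by $D$, we have $\beta(K,(a,b))=\ind{a=0}+\ind{b=1}$.
\item For each $h\in\A$ there is a weight $h'\in\A$ such that, whenever $K$ is bounded by $D$, we have $h'(K,e_0)=\sum_{e\sim e_0}h(K,e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be bounded by $D$, and let $e_0=(a,b)$ and $K_t$ be as above. With $d$ and $u$ computed in $K$, we have
\begin{align*}
w(K_t,e)&=w(K,e)+t\,\ind{e\sim e_0}&&\text{for }e\in I(K),\\
w(K_t,(x,z))&=d(x)+u(b)+1&&\text{for }x\leq a,\\
w(K_t,(z,y))&=d(a)+u(y)+1&&\text{for }y\geq b.
\end{align*}
The numbers $w(K,e)$ and the values in the last two lines all lie in $J=\{2,\ldots,D+1\}$. By Hermite interpolation there is a polynomial over $\Q$ with any prescribed rational values and first derivatives on $J$.

For (1), take $g$ with $g(j)=\ind{j=3}$ and $g'(j)=0$ for $j\in J$, and put $\beta=\partial\Sigma(g(w))$. The intervals of $K$ contribute nothing to the coefficient of $t$ in $\Sigma(g(w))(K_t)$. Hence $\beta(K,e_0)$ is the number of $x\leq a$ with $d(x)=u(b)=1$, plus the number of $y\geq b$ with $d(a)=u(y)=1$. This is $\ind{b=1}+\ind{a=0}$.

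For (2), take $g$ with $g(j)=0$ and $g'(j)=1$ for $j\in J$, and put $h'=\partial\Sigma(h\,g(w))$. Now the new intervals contribute nothing to $\Sigma(h\,g(w))(K_t)$. By the last assertion of Lemma \ref{derivative}, an interval $e\in I(K)$ contributes
\[
\bigl(h(K,e)+O(t)\bigr)\bigl(t\,\ind{e\sim e_0}+O(t^2)\bigr),
\]
and the result follows.
\end{proof}

We next pass from intervals to elements. Since $L$ does not distinguish a lattice from its opposite, we must treat the two together. Let $\mathcal Q$ be the class of prelattices $Q$ such that $\hat Q$ is bounded by $D$. It is closed under $Q\mapsto Q^\op$, and a poset lies in $\mathcal Q$ if and only if all its connected components do. From now on $d$ and $u$ are computed in $Q$, so that they take values in $[D]$.

\begin{definition}
A function $\varphi(Q,x)$ of $Q\in\mathcal Q$ and $x\in Q$ is \textit{local} if it takes finitely many values, all rational, and there is some $h\in\A$ such that
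\[
h(\hat Q,(x,1))=\varphi(Q,x),\qquad h(\hat Q,(0,x))=\varphi(Q^\op,x)
\]
for all $Q$ and $x$.
\end{definition}

Multiplying $h$ by $\beta(2-\beta)$, we can arrange that it vanishes on all other intervals of $\hat Q$. We write $h_\varphi$ for such a weight, so that
\begin{equation}
\label{total}
\Sigma h_\varphi(\hat Q)=\sum_{x\in Q}\bigl(\varphi(Q,x)+\varphi(Q^\op,x)\bigr).
\end{equation}

\begin{lemma}
\label{local}
Constants are local, as is any rational-valued function of finitely many local functions. If $\varphi$ is local then so are $\sum_{y\leq x}\varphi(Q,y)$ and $\sum_{y\geq x}\varphi(Q,y)$.
\end{lemma}
\begin{proof}
The first sentence holds because $\A$ is an algebra and any function on a finite subset of $\Q^l$ is a polynomial. Write $\varphi^*(Q,x)=\varphi(Q^\op,x)$. For $x,y\in Q$ we have $(0,y)\sim(x,1)$ if and only if $y\leq x$, while two intervals of the form $(0,y)$ are never related, nor are two of the form $(x,1)$. Applying Lemma \ref{adjacent}(2) to $h_\varphi$, we see that
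\[
(\Theta\varphi)(Q,x)=\sum_{y\leq x}\varphi^*(Q,y)
\]
is local. (It takes finitely many values because the sum has at most $D$ terms.)

In particular $d=\Theta1$ is local. Hence so is $\Theta(\ind{d=j})$, which counts the $y\leq x$ with $u(y)=j$. Now $u(y)>u(x)$ whenever $y<x$. So $u(x)$ is the least $j$ for which this count is nonzero, and $u$ is local. For the same reason
\[
\varphi^*=\sum_{j=1}^D\ind{u=j}\cdot\Theta\bigl(\varphi\cdot\ind{d=j}\bigr),
\]
so $\varphi^*$ is local. The two sums in the statement are $\Theta(\varphi^*)$ and $(\Theta\varphi)^*$.
\end{proof}

\noindent
\textit{Proof of Theorem} \ref{core}: Choose $\Delta\geq1$ so that every multiset in $R$ has fewer than $\Delta$ elements, and identify $C$ with a set of integers greater than $\Delta$. We first replace colours by structure. If $X$ obeys $R$, let $\tilde X$ be the uncoloured poset obtained by adjoining, for each $x\in X$ of colour $c$, a set of $c$ new minimal elements, which are below exactly those $y\in X$ with $y\geq x$. We call a poset \textit{good} if it is isomorphic to some such $\tilde X$.

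One recovers $X$ as the set of non-minimal elements of $\tilde X$, the colour of $x$ being the number of minimal elements which it covers. If $X$ has census $\mathbf n$ then
\begin{equation}
\label{aut}
|\tilde X|=N(\mathbf n):=\sum_c(c+1)n_c,\qquad|\Aut\tilde X|=|\Aut X|\prod_c(c!)^{n_c}.
\end{equation}
Clearly $\tilde X$ is connected if and only if $X$ is. If $X$ is a prelattice then so is $\tilde X$, by Lemma \ref{insert} applied to the intervals $(0,x)$ of $\hat X$. The converse holds because $X$ is upward closed in $\tilde X$. In $\tilde X$ we have $d\leq\Delta(1+\max C)$ and $u\leq\Delta+1$. So if we take $D=\Delta(2+\max C)+3$, then every good prelattice lies in $\mathcal Q$.

Next we recognize good posets by local functions. For $Q\in\mathcal Q$ and $x\in Q$ put
\[
\kappa(x)=\#\{y<x: d(y)=1,\ u(y)=u(x)+1\}.
\]
For $y<x$, the equation $u(y)=u(x)+1$ says that the elements strictly above $y$ are exactly the elements $\geq x$. Say that $x$ is \textit{regular in $Q$} if one of the following holds:
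\begin{enumerate}
\item[(a)] $d(x)=1$, $u(x)\leq\Delta+1$, and some $y>x$ has $u(y)=u(x)-1$;
\item[(b)] $d(x)>1$, and the number $\kappa(x)$, the multiset of values of $\kappa$ on the non-minimal $y<x$, and the multiset of values of $\kappa$ on the $y>x$ form a triple in $R$.
\end{enumerate}
In a good poset every element is regular. Conversely, suppose that every element of $Q$ is regular. By (b) the non-minimal elements, coloured by $\kappa$, form a poset $X$ obeying $R$. By (a) each minimal element is counted by $\kappa(x)$ for exactly one $x\in X$. So $Q\cong\tilde X$ is good.

No element is regular in both $Q$ and $Q^\op$. Indeed an element regular in $Q$ has $u\leq\Delta+1$, so one regular in both has $d,u\leq\Delta+1$. In case (b) we have $d(x)>\kappa(x)\geq\Delta+1$, so such an element must satisfy (a) in both posets. It then has $d=u=1$, which contradicts (a).

Let $\chi(Q,x)$ be $1$ if $x$ and all the elements comparable with it are regular in $Q$, and $0$ otherwise. For $c\in C$ let $\chi_c=\chi\cdot\ind{\kappa=c}$. By Lemma \ref{local}, the function $\kappa$ and the indicator of regularity are local, and hence so are $\chi$ and the $\chi_c$. By the previous paragraph we cannot have $\chi(Q,x)=\chi(Q^\op,y)=1$ when $x$ and $y$ are equal or comparable. It follows from (\ref{total}) that $\Sigma h_\chi(\hat Q)\leq|Q|$, with equality if and only if each connected component of $Q$ is either good or the opposite of a good poset. No component is both. In the case of equality, $\Sigma h_{\chi_c}(\hat Q)$ is the total number of elements of colour $c$ in the coloured posets which correspond to the components.

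Let $Y(\mathbf n)$ be the number of partial orders on $[N(\mathbf n)]$ in which every component is of the form $\tilde X$ or $\tilde X^\op$, for a connected coloured prelattice $X$ obeying $R$, and for which the censuses of these posets $X$ add up to $\mathbf n$. Put $N=N(\mathbf n)$. A lattice on $[N+2]$ is given by a choice of least element, a choice of greatest element, and a prelattice on the remaining points. We have therefore shown that
\begin{multline*}
(N+2)(N+1)\,Y(\mathbf n)=\#\{K\in\Lat_{N+2}:\ \Sigma h_0(K)=0,\ \Sigma h_\chi(K)=N,\\
\Sigma h_{\chi_c}(K)=n_c\text{ for all }c\in C\}.
\end{multline*}
The weights here lie in $\A$ and depend only on $R$. By Theorem \ref{access}, the numbers $Y(\mathbf n)$ with $\sum_cn_c\leq n$ are computable from $L$.

Finally, the exponential formula and (\ref{aut}) give
\[
\sum_{\mathbf n}\frac{Y(\mathbf n)}{N(\mathbf n)!}\prod_ct_c^{n_c}=\exp\biggl(2\sum_{\mathbf n}Z_R(\mathbf n)\prod_c\Bigl(\frac{t_c}{c!}\Bigr)^{n_c}\biggr),
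\]
where the factor $2$ accounts for the choice between $\tilde X$ and $\tilde X^\op$. The number of variables is fixed, so the logarithm of the left side can be computed up to total degree $n$ in polynomial time. This yields the numbers $Z_R(\mathbf n)$. \qed

\begin{remark}
Each use of Proposition \ref{step} replaces $n$ by a polynomial in $n$. The reduction runs in polynomial time because the number of uses depends only on the rule. We have made no attempt to keep the resulting exponent small.
\end{remark}

\begin{remark}
The lattice axioms enter through Proposition \ref{congruence}, where they force an orbit to sit in one of the polynomially many intervals of the fixed sublattice. In an arbitrary partial order an orbit can sit wherever a single point can. If $O(n)$ denotes the number of partial orders on $[n]$, the same group therefore gives only the known congruence $O(n+kr)\equiv O(n+k)$ modulo $r$ (see \cite{Bo}), from which no new statistic can be read. For lattices up to isomorphism there is no action of the symmetric group to begin with. The arguments of this paper do not decide the complexity of either sequence.
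\end{remark}

\begin{thebibliography}{KKKWW}

\bibitem[BVGS]{BVGS} P. Beame, G. Van den Broeck, E. Gribkoff, D. Suciu, \textit{Symmetric weighted first-order model counting}, Proc. PODS 2015, 313--328.

\bibitem[BG]{BG} A. Bertoni, M. Goldwurm, \textit{On ranking 1-way finitely ambiguous NL languages and $\Pone$-complete census functions}, RAIRO Inform. Th\'eor. Appl. 27 (1993), 135--148.

\bibitem[BS]{BS} C. Blatter, E. Specker, \textit{Recurrence relations for the number of labeled structures on a finite set}, in Logic and Machines, Lecture Notes in Comput. Sci. 171, Springer, 1984, 43--61.

\bibitem[Bo]{Bo} Z. I. Borevich, \textit{On the periodicity of residues of the number of finite labeled $T_0$-topologies}, Zap. Nauchn. Sem. LOMI 114 (1982), 32--36.

\bibitem[FJ]{FJ} J. Faben, M. Jerrum, \textit{The complexity of parity graph homomorphism: an initial investigation}, Theory Comput. 11 (2015), 35--57.

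\bibitem[GT]{GT} V. Gebhardt, S. Tawn, \textit{Constructing unlabelled lattices}, J. Algebra 545 (2020), 213--236.

\bibitem[GOR]{GOR} J. Goldsmith, M. Ogihara, J. Rothe, \textit{Tally NP sets and easy census functions}, Inform. and Comput. 158 (2000), 29--52.

\bibitem[H]{H} J. Heitzig, \textit{Counting distributive and modular lattices with a frontier transfer matrix}, arXiv:2611.37094.

\bibitem[HR]{HR} J. Heitzig, J. Reinhold, \textit{Counting finite lattices}, Algebra Universalis 48 (2002), 43--53.

\bibitem[JV]{JV} E. Jeandel, P. Vanier, \textit{Characterizations of periods of multi-dimensional shifts}, Ergodic Theory Dynam. Systems 35 (2015), 431--460.

\bibitem[KW]{KW} D. J. Kleitman, K. J. Winston, \textit{The asymptotic number of lattices}, Ann. Discrete Math. 6 (1980), 243--249.

\bibitem[KL]{KL} W. Klotz, L. Lucht, \textit{Endliche Verb\"ande}, J. Reine Angew. Math. 247 (1971), 58--68.

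\bibitem[KKKWW]{KKKWW} Q. Kuang, V. K\r{u}la, O. Ku\v{z}elka, Y. Wang, Y. Wang, \textit{Weighted first order model counting for two-variable logic with axioms on two relations}, arXiv:2508.11515.

\bibitem[Ku]{Ku} O. Ku\v{z}elka, \textit{Unary functions, automorphisms, and unlabeled first-order model counting}, arXiv:2608.30580.

\bibitem[O]{O} The On-Line Encyclopedia of Integer Sequences, sequence A055512.

\bibitem[P]{P} I. Pak, \textit{Complexity problems in enumerative combinatorics}, Proc. ICM 2018; expanded version arXiv:1803.06636.

\bibitem[V1]{V0} L. G. Valiant, \textit{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.

\bibitem[V2]{V} L. G. Valiant, \textit{The complexity of enumeration and reliability problems}, SIAM J. Comput. 8 (1979), 410--421.

\bibitem[We]{We} D. J. A. Welsh, \textit{Complexity: knots, colourings and counting}, London Math. Soc. Lecture Note Ser. 186, Cambridge University Press, 1993.

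\bibitem[Wi]{W} H. S. Wilf, \textit{What is an answer?}, Amer. Math. Monthly 89 (1982), 289--292.

\end{thebibliography}

\end{document}
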